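\documentclass[reprint,amsmath,amssymb,aip,chaos]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Reservoir Computing with a Single Gas Bubble: Universality with the Fewest Possible Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of digital machine learning has prompted a search for the simplest physical objects that can process time series. Simulations have shown that one acoustically driven gas bubble, read through about fifteen virtual neurons, can solve two benchmark tasks. In this paper, we prove that the same bubble can emulate any reservoir computer with a scalar input, neuron for neuron. Under a suitable periodic pressure bias and input mask, $N$ samples of the radius of a Keller--Miksis bubble reproduce any $N$ bounded functions of the input history with arbitrarily small mean-square error. No reservoir with $N$ neurons and a linear readout can therefore achieve an error that the bubble cannot approach, and one neuron suffices for any single task. The system has no delay loop and possesses the echo state property. Neither the peak pressure nor the readout gain grows with the accuracy. We also prove that one neuron predicts the H\'enon map under a purely sinusoidal drive, with an error that decays exponentially in the number of acoustic cycles per input. Neither result requires a chaotic regime.
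\end{abstract}

\maketitle

\section{Introduction}
Physical systems are increasingly asked to do work that machine learning normally assigns to digital hardware. In reservoir computing (RC), a driven dynamical system converts a stream of inputs into neural activations, and only a linear readout is fitted to data \cite{Maa02,Jae04}. Reservoirs have been built from photonic, electronic, magnetic, mechanical and fluid components \cite{Tan19}, and time multiplexing lets one nonlinear element stand in for a network \cite{App11}. It is natural to ask how much computing power is lost when the network is reduced to one oscillator.

In this paper, we prove that for a gas bubble in a liquid none is lost, if accuracy is measured by the mean-square error and the driving waveform may be shaped. The bubble has only two state variables. Nevertheless, $N$ samples of its radius can be made to follow the $N$ neurons of any other reservoir, whatever its nonlinearity and memory depth (Theorem~\ref{th:main}).

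RC with bubbles began with a study of bubble clusters \cite{Mak22} and with estimates of the memory of one bubble \cite{Mak23}. Our starting point is the work of Abdel-Ghani, Abbas and Maksymov \cite{Abd25}, who simulated a single bubble under an amplitude-modulated sinusoidal wave. They reported an error of about $8\times10^{-3}$ in one-step prediction of the H\'enon map, found 15 virtual neurons sufficient for that task, and classified waveforms almost perfectly with 16. They obtained their best predictions in the chaotic regime, which sets in near 400\,kPa. Later studies of a single Josephson junction \cite{Bax26} and a single optomechanical oscillator \cite{Ede26} identified short memory as the main limitation of such delay-free devices.

Universality theorems are available for larger systems, including echo state networks \cite{Gri18} and networks of oscillators \cite{Lan23}. One node can also emulate a deep network if it is given many modulated delay loops \cite{Ste21}. The closest result known to us is due to Ehlers \emph{et al.} \cite{Ehl26}, who proved that an atom in front of a mirror is universal. Their theorem holds in a linear limit of the device, places the nonlinearity in a polynomial readout, and uses as many field modes as there are remembered inputs. In our theorem, the state space stays two-dimensional, the readout is linear, and the number of neurons is optimal. Their error bound is uniform and has explicit rates. Ours is a mean-square bound, which we show is unavoidable, and we do not estimate the duration of the waveform.

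Several ideas are borrowed. Hermans \emph{et al.} optimized the mask and bias of physical reservoirs by gradient descent \cite{Her15}. Approximation of maps by controlled flows is studied in Refs.~\onlinecite{Agr20,Dua23}, and steering along a curve of equilibria in Ref.~\onlinecite{Cor04}. It is classical that a passage near a homoclinic tangency rescales to a H\'enon map \cite{Pal93}, and compositions of H\'enon-like maps are known to approximate arbitrary area-preserving dynamics \cite{Tur03,Gon07}. We store symbols in the digits of a real number, as Siegelmann and Sontag did \cite{Sie95}. Our contribution is to show that one bounded pressure signal makes a dissipative bubble carry out these operations, display the results at a fixed amplitude, and repeat the process stably for an unlimited time.

Section~\ref{sec:theory} introduces the measure of accuracy and the required properties of the bubble. Section~\ref{sec:brc} constructs the elementary computing operations. Section~\ref{sec:results} contains the main theorems, their application to the benchmarks of Ref.~\onlinecite{Abd25}, and their limitations. All results are analytical.

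\section{Theory}\label{sec:theory}
\subsection{Traditional reservoirs and their accuracy}
Let $u_n\in[0,1]$ be the input and $\uu_n=(u_n,u_{n-1},\dots)$ its history. A reservoir has the \emph{echo state property} if its response to a given input sequence forgets the initial state. Its \emph{steady state} is obtained by moving the starting time to $-\infty$. Each neuron is then a function of the history, $x_{j,n}=x_j(\uu_n)$. In a traditional network with a $\tanh$ activation, these functions take values in $[-1,1]$.

For a stationary random input, we write $\|F\|^2=\mathbb E\,F(\uu_n)^2$. Let $\mathcal F$ be a family of target functions with bounded norms. If a linear readout is fitted separately to each target, the worst error is
\begin{equation}
\mathcal E(x_1,\dots,x_N)=\sup_{F\in\mathcal F}\inf_{W_0,\dots,W_N}\Big\|F-W_0-\sum_{j=1}^N W_jx_j\Big\| .
\label{eq:error}
\end{equation}
We denote by $d_N(\mathcal F)$ the infimum of $\mathcal E$ over \emph{all} square-integrable functions $x_1,\dots,x_N$. This is the Kolmogorov width \cite{Pin85} of $\mathcal F$ modulo constants. No reservoir whose $N$ readout variables are functions of the input history can have a smaller error, be it algorithmic, classical or quantum.

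\subsection{Nonlinear dynamics of the bubble}
\subsubsection{Keller--Miksis equation}
We use the model \cite{Kel80} and the scaling of Ref.~\onlinecite{Abd25}. The radius $r$ is measured in units of its equilibrium value $R_0$, the time $\tau$ in units of $1/\omega$, and the applied pressure $p(\tau)$ in units of $P_*=\rho\omega^2R_0^2$. With $v=\dot r$, the equation of motion is
\begin{multline}
[(1-\Omega v)r+\Omega R]\,\dot v=\tfrac12(\Omega v-3)v^2-\frac{Rv}{r}\\
+(1+\Omega v)[E(r)-p]+\Omega r\,[E'(r)v-\dot p],
\label{eq:KM}
\end{multline}
where
\begin{equation}
E(r)=(M+W)r^{-K}-W/r-M .
\end{equation}
The state $\s=(r,v)$ lies in the region $r>0$, $\Omega v<1$. The parameters are positive, with $K>1$. Table~\ref{tab} expresses them through the density $\rho$, sound speed $c$, viscosity $\mu$, surface tension $\sigma$, ambient and vapor pressures $P_0$ and $P_v$, and polytropic exponent $\kappa$.

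\begin{table}[ht]
\caption{Nondimensional parameters and their values for the bubble of Ref.~\onlinecite{Abd25} ($R_0=0.8\,\mu$m in water, $\omega/2\pi=6.2362$\,MHz, $P_*=980.6$\,kPa).}
\label{tab}
\begin{tabular}{|l|l|c|}
\hline
\textbf{Effect}&\textbf{Parameter}&\textbf{Value}\\ \hline
Compressibility&$\Omega=\omega R_0/c$&0.020898\\ \hline
Viscosity&$R=4\mu\omega/P_*$&0.159827\\ \hline
Surface tension&$W=2\sigma/(R_0P_*)$&0.184828\\ \hline
Ambient pressure&$M=(P_0-P_v)/P_*$&0.099598\\ \hline
Gas law&$K=3\kappa$&4.2\\ \hline
\end{tabular}
\end{table}

Put $k_1=-E'(1)=KM+(K-1)W$. Throughout, we assume
\begin{equation}
4R^2\le(K-1)W,\qquad \Omega^2k_1<4 .
\label{eq:cond}
\end{equation}
These conditions do not depend on $\omega$. With the material constants of Ref.~\onlinecite{Abd25}, they hold for every $R_0\ge0.14\,\mu$m.

At the constant pressure $p=E(r_e)$, the state $(r_e,0)$ is an equilibrium. Small deviations $y$ of the radius and $\tilde p$ of the pressure obey
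\begin{equation}
(r_e+\Omega R)\ddot y+\Big(\frac R{r_e}+\Omega r_ek\Big)\dot y+ky=-\tilde p-\Omega r_e\dot{\tilde p},
\label{eq:lin}
\end{equation}
with $k=-E'(r_e)$.

\subsubsection{Operating regime near the Blake threshold}
We use three equilibria. The first is the rest state $r_e=1$. There the discriminant of Eq.~(\ref{eq:lin}) is $(R-\Omega k_1)^2-4k_1$, which is negative by Eq.~(\ref{eq:cond}). The rest state is thus a stable focus, with eigenvalues $-\gamma\pm i\nu$. We denote its basin of attraction at $p=0$ by $\mathcal B$.

The second is the Blake radius $r_B>1$, at which $E$ has its minimum:
\begin{equation}
r_B^{K-1}=\frac{K(M+W)}{W},\qquad E''(r_B)=\frac{(K-1)W}{r_B^3}.
\label{eq:blake}
\end{equation}
Fix any small $\delta>0$. We call a pressure and a motion \emph{admissible} if
\begin{gather}
E(r_B)-\delta<p<\delta,\label{eq:pbound}\\
1-\delta<r<r_B+\delta,\qquad |v|<\delta .\label{eq:sbound}
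\end{gather}
For Table~\ref{tab}, $r_B\approx1.79$ and $E(r_B)$ corresponds to $-175$\,kPa.

The third is a radius $r_S\in(r_B,r_B+\delta)$ close to $r_B$. Here $k<0$, so this equilibrium is a saddle with eigenvalues $\lambda_u>0>-\lambda_s$. The ratio $\lambda_u/\lambda_s$ is continuous in $r_S$ and tends to zero as $r_S\to r_B$. We choose $r_S$ so that the ratio is irrational.

Sternberg's theorem \cite{Ste58} states that a smooth vector field is smoothly conjugate to its linear part near a zero, provided that no eigenvalue is a sum of two or more eigenvalues, with repetitions allowed. Both the focus and the saddle meet this condition. Near the focus there are therefore coordinates $z\in\RR^2$ in which waiting for a time $t$ rotates by $\nu t$ and multiplies by $e^{-\gamma t}$. Near the saddle there are coordinates in which waiting acts exactly as
\begin{equation}
(X,Y)\mapsto(e^{\lambda_ut}X,\,e^{-\lambda_st}Y).
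\label{eq:wait}
\end{equation}

A \emph{pulse} is a smooth pressure on a finite time interval that is constant near both ends. A \emph{transfer} from $r_e$ to $r_e'$ is a pulse that starts at $E(r_e)$, ends at $E(r_e')$, and carries $(r_e,0)$ exactly and admissibly to $(r_e',0)$. It acts on nearby states as an orientation-preserving diffeomorphism.

\begin{lemma}\label{lem:transfer}
At each equilibrium there are smooth functions $\psi_1,\psi_2$, supported in $(0,1)$, whose first-order effects on the state at $\tau=1$ span $\RR^2$. Any two radii in $[1,r_S]$ are joined by a transfer.
\end{lemma}
\begin{proof}
The numerator of the transfer function of Eq.~(\ref{eq:lin}) vanishes only at $-1/(\Omega r_e)$. The characteristic polynomial there equals $1/(\Omega^2r_e)\ne0$. Since no cancellation occurs, the first-order system for $y$ and $\dot y+\Omega r_e\tilde p/(r_e+\Omega R)$ is controllable. Smooth compactly supported controls are dense among integrable ones, which gives the first claim.

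For $r_1,r_2$ near $r_e$, take a fixed smooth ramp scaled to run from $E(r_1)$ to $E(r_2)$, and add $e_1\psi_1+e_2\psi_2$. The implicit function theorem gives small $e_1,e_2$ for which $(r_1,0)$ is carried to $(r_2,0)$. The pressure and the motion stay near the equilibrium, so they are admissible. Finitely many such steps cover $[1,r_S]$.
\end{proof}

The next lemma supplies all the nonlinearity that we need.

\begin{lemma}\label{lem:fold}
After a choice of the signs of $X$ and $Y$, there is a transfer from $r_S$ to itself, called the fold, that acts as
\begin{equation}
\begin{aligned}
X&\mapsto c_1Y+c_2X^2+O(|X|^3+|XY|+Y^2),\\
Y&\mapsto-c_3X+O(X^2+|Y|),
\end{aligned}
\label{eq:fold}
\end{equation}
with $c_1,c_2,c_3>0$.
\end{lemma}
\begin{proof}
Consider the images of the $X$ axis under all transfers from $r_S$ to 1. They are curves through $z=0$. Every tangent direction occurs among them, because a wait at the focus may be appended. Call a curve through $z=0$ \emph{flat} if its curvature vanishes there. We first show that not all of these images are flat.

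Suppose that they are. Let $\Psi_1$ and $\Psi_2$ be transfers from 1 to $r_B$ and back, and let $\varphi^t$ be the flow at $p=E(r_B)$. For $t\ge0$, the map $\Psi_2\varphi^t\Psi_1$ sends our family of curves into itself. The tangent and curvature of an image curve depend only on those of the original, so this map sends every flat curve to a flat curve. Its inverse does too, since it permutes the tangent directions. Hence
\[
\Psi_1^{-1}\varphi^t\Psi_1=(\Psi_2\Psi_1)^{-1}\Psi_2\varphi^t\Psi_1
\]
preserves flatness. Writing this map as $L_tz+Q_t(z)+O(|z|^3)$, with $Q_t$ quadratic, we obtain $\det[L_tz,Q_t(z)]=0$. Differentiation at $t=0$ shows that its generating vector field has a quadratic part $Q$ with $\det[z,Q(z)]=0$. That field therefore has the form
\begin{equation}
Lz+\ell(z)z+O(|z|^3),
\label{eq:radial}
\end{equation}
where $\ell$ is a linear function.

The matrix $L$ has one zero and one negative eigenvalue. Let $L\mathbf e=0$ with $\mathbf e\ne0$, and let $\Sigma(s)$ and $\Delta(s)$ be the trace and determinant of the Jacobian of the field at $s\mathbf e$. In an eigenbasis of $L$, Eq.~(\ref{eq:radial}) gives $\Sigma'(0)=3\ell(\mathbf e)$ and $\Delta'(0)=2\ell(\mathbf e)\Sigma(0)$. Thus
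\begin{equation}
3\Delta'(0)=2\Sigma(0)\Sigma'(0).
\label{eq:inv}
\end{equation}
The field is $O(s^2)$ along any curve with tangent $\mathbf e$ at $s=0$. Its Jacobians in two coordinate systems are therefore similar up to $O(s^2)$, and Eq.~(\ref{eq:inv}) must also hold in the coordinates $(r,v)$.

At $(r,v)=(r_B+s,0)$, Eq.~(\ref{eq:KM}) gives, up to $O(s^2)$,
\[
\Delta=-\frac{E'(r)}{r+\Omega R},\qquad \Sigma=\frac{\Omega rE'(r)-R/r}{r+\Omega R}.
\]
With $D=r_B+\Omega R$ and $E''=E''(r_B)$, Eq.~(\ref{eq:inv}) becomes
\[
3E''=\frac{2\Omega R}{D}E''+\frac{2R^2}{r_B^3D}+\frac{2R^2}{r_B^2D^2}<2E''+\frac{4R^2}{r_B^4}.
\]
By Eq.~(\ref{eq:blake}), this means $(K-1)Wr_B<4R^2$, which contradicts Eq.~(\ref{eq:cond}).

Some image of the $X$ axis is therefore not flat. Append a wait $t$ and a fixed transfer to $r_S$, choosing $t$ so that the final curve is tangent to the $Y$ axis. The wait $t+2\pi/\nu$ gives the same tangent and a different curvature. At least one of the two final curves thus has nonzero curvature, which gives Eq.~(\ref{eq:fold}) with $c_2\ne0$. Preservation of orientation gives $c_1c_3>0$. Finally, we choose the sign of $X$ to make $c_2>0$, and then that of $Y$ to make $c_1>0$.
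\end{proof}

\section{Bubble-Based Reservoir Computing}\label{sec:brc}
\subsection{Encoding and sampling}
Each input is held for a time $T$ and enters the pressure through a bias $p_0$ and a mask $p_1$:
\begin{equation}
p(nT+\tau)=p_0(\tau)+u_np_1(\tau),\qquad 0\le\tau<T .
\label{eq:drive}
\end{equation}
The drive uses neither past inputs nor measurements of the bubble. The amplitude encoding of Ref.~\onlinecite{Abd25} is the case in which $p_0$ and $p_1$ are multiples of $\sin\tau$. The virtual neurons are
\begin{equation}
x_{j,n}=\frac{r(nT+\tau_j)-r_S}{\Gamma},\qquad j=1,\dots,N,
\label{eq:neurons}
\end{equation}
with fixed sampling times $\tau_j\in(0,T)$ and a constant $\Gamma>0$ chosen below.

\subsection{Operations on weak signals}
We represent a pair of numbers $w=(\xi,\zeta)$ by the state $(X,Y)=\alpha w$, where the scale $\alpha>0$ is small. An operation is allowed to change the scale. Below, $C^1$ norms involve derivatives with respect to the state only, and all estimates are uniform in $u\in[0,1]$.

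We call a smooth map $\mathcal G:\RR^2\times[0,1]\to\RR^2$ \emph{realizable} if the following holds for every compact $\mathcal C\subset\RR^2$ and every $\eta>0$. For each sufficiently small $\alpha$, there are a scale $\alpha'\in(0,\eta)$ and a pulse whose action $\Pi_u$ satisfies
\begin{equation}
\big\|\Pi_u(\alpha w)/\alpha'-\mathcal G(w,u)\big\|_{C^1(\mathcal C)}<\eta .
\label{eq:real}
\end{equation}
The pulse must be affine in $u$, start and end at $E(r_S)$, and be admissible for all initial states in $\alpha\mathcal C$.

Limits of realizable maps, in $C^1$ on compact sets, are realizable. So are compositions. To see this, first fix the tolerance of the second operation on a compact neighborhood of the image of $\mathcal C$. This determines how small its initial scale must be. Then take the tolerance of the first operation below that threshold, and small enough for the desired accuracy. Any finite chain is treated in the same way, from its last operation to its first.

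\begin{lemma}\label{lem:ops}
The following maps are realizable: the quarter turn $J(\xi,\zeta)=(\zeta,-\xi)$; all positive diagonal maps; the erasures $w\mapsto(\xi,0)$ and $w\mapsto(0,\zeta)$; and, for every smooth $f$, the shears
\begin{equation}
w\mapsto(\xi,\zeta+f(\xi,u)),\qquad w\mapsto(\xi+f(\zeta,u),\zeta).
\label{eq:shear}
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a H\'enon map.} Fix $g_0,g_1,g_2>0$. Starting from $\alpha w$, wait for the time $t_1$ given by $e^{(2\lambda_u+\lambda_s)t_1}=1/(g_0\alpha)$. By Eq.~(\ref{eq:wait}), the state becomes $(\alpha_1\xi,g_0\alpha_1^2\zeta)$, where $\alpha_1=\alpha e^{\lambda_ut_1}$ tends to zero with $\alpha$. The fold turns this state into
\[
\big(\alpha_1^2[c_1g_0\zeta+c_2\xi^2+O(\alpha_1)],\ \alpha_1[-c_3\xi+O(\alpha_1)]\big).
\]
By Taylor's theorem, the remainders are $O(\alpha_1)$ in $C^1(\mathcal C)$. Now wait for a time $t_2$, where $t_2$ and $\alpha'$ solve
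\[
c_1g_0\alpha_1^2e^{\lambda_ut_2}=g_1\alpha',\qquad c_3\alpha_1e^{-\lambda_st_2}=g_2\alpha' .
\]
For small $\alpha$, we have $t_2>0$ and $\alpha'\le c_3\alpha_1/g_2$. During both waits the state remains within $O(\alpha_1)$ of the saddle. We have thus realized
\begin{equation}
w\mapsto\big(g_1(\zeta+q\xi^2),\,-g_2\xi\big),
\label{eq:gate}
\end{equation}
where $q=c_2/(c_1g_0)$ is an arbitrary positive number.

\emph{Step 2: linear maps and quadratic shears.} The limit $q\to0$ gives $J$ followed by any positive diagonal map. Since $J^4$ is the identity, we obtain $J^{-1}$, the map $w\mapsto-w$, and all positive diagonal maps. The erasures are limits of the latter. Following Eq.~(\ref{eq:gate}), with $g_1=g_2=1$, by $J^{-1}$ gives $(\xi,\zeta+q\xi^2)$. Conjugation by $w\mapsto-w$ reverses the sign of $q$.

\emph{Step 3: the input.} Apply the pulse
\[
E(r_S)+\alpha[e_1(u)\psi_1+e_2(u)\psi_2],
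\]
with $e_1,e_2$ affine, and take $\alpha'=\alpha$. As $\alpha\to0$, its rescaled action tends to $\mathrm{diag}(e^{\lambda_u},e^{-\lambda_s})w$ plus a vector. By Lemma~\ref{lem:transfer}, that vector can be any affine function of $u$. Step~2 removes the diagonal factor, so all translations that are affine in $u$ are realizable.

\emph{Step 4: all degrees.} Suppose that $(\xi,\zeta+q\xi^k)$ is realizable for some $k\ge2$ and all real $q$. Conjugating by translations replaces $\xi^k$ by $(\xi+e+e'u)^k$ with arbitrary constants $e,e'$. These powers span the polynomials of degree at most $k$ in $(\xi,u)$. Composing shears adds their functions $f$, so we obtain the first shear in Eq.~(\ref{eq:shear}) for all such polynomials. Conjugation by $J$ gives the second.

Now add $\xi^k$ to $\zeta$, then add $\pm\zeta$ to $\xi$, and then subtract $\xi^k$ from $\zeta$. The resulting map is
\[
w\mapsto\big(\xi\pm(\zeta+\xi^k),\ \zeta+\xi^k-[\xi\pm(\zeta+\xi^k)]^k\big).
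\]
Precede it by $\mathrm{diag}(s,s^{2k-1})$ and follow it by the inverse of that matrix. As $s\to0$, the result tends to $(\xi,\zeta\mp k\xi^{2k-1})$. A further diagonal conjugation gives the coefficient any magnitude.

Starting from $k=2$, we therefore reach arbitrarily high degrees. Polynomials approximate smooth functions in $C^1$ on compact sets, which completes the proof.
\end{proof}

\subsection{Reading a neuron without losing the memory}
The signals used so far are too weak to be read with a fixed gain. We next show that $\xi$ can be amplified to a fixed size while $\zeta$ is preserved.

Fix transfers $\Psi_\downarrow$ from $r_S$ to 1 and $\Psi_\uparrow$ from 1 to $r_S$. Starting from $\s\in\mathcal B$, keep $p=0$ for a time $t=2\pi l/\nu$. For all large integers $l$, the state then has the coordinate $e^{-\gamma t}z(\s)$, where $z(\s)$ is smooth and independent of $l$. Applying $\Psi_\uparrow$ gives
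\begin{equation}
(X,Y)=\alpha\,[w(\s)+O(\alpha)],\qquad\alpha=e^{-\gamma t},
\label{eq:shrink}
\end{equation}
in $C^1$ on compact subsets of $\mathcal B$, where $w(\s)=D\Psi_\uparrow(0)z(\s)$. We call this operation \emph{shrinking}. It converts a state of ordinary size into a signal of arbitrarily small scale.

Let $\Lambda=w\circ\Psi_\downarrow$, regarded as a function of $(X,Y)$. By appending a wait to $\Psi_\downarrow$, we arrange that $\partial_X\Lambda_1(0)>0$. Choose $X_0>0$ so small that, on a neighborhood of the square $S=[-2X_0,2X_0]^2$,
\[
\partial_X\Lambda_1>0,\qquad\det D\Lambda>0,\qquad\partial_Xr\ne0 .
\]
The last condition can be met because the unstable eigenvector is $(1,\lambda_u)$ in the coordinates $(r,v)$. We also require that $\Psi_\downarrow(S)\subset\mathcal B$, and that $\Psi_\downarrow$ and the subsequent free decay are admissible for all states in $S$.

Finally, choose $\Gamma>0$ so that the equation
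\begin{equation}
r(X_*(x),0)=r_S+\Gamma x
\label{eq:gain}
\end{equation}
defines a smooth function $X_*:[-1,1]\to[-X_0,X_0]$. The constant $\Gamma$ depends only on the bubble and on $\delta$.

\begin{lemma}\label{lem:read}
On compact subsets of the strip $|\xi|\le2X_0$, the erasure $w\mapsto(0,\zeta)$ can be realized by pulses during which, at a time independent of $w$, the state is $(X,Y)=(\xi,\beta\zeta)$ with $\beta=\alpha^{1+\lambda_s/\lambda_u}$.
\end{lemma}
\begin{proof}
Waiting for the time $\lambda_u^{-1}\ln(1/\alpha)$ produces the stated state. We then apply $\Psi_\downarrow$ and shrink. This gives a weak signal as close as we wish to $\Lambda(\xi,\beta\zeta)$, from which $\zeta$ must be recovered.

The curve $\Lambda(X,0)$, $|X|\le2X_0$, lies on the graph of a smooth function $\zeta_0:\RR\to\RR$. Choose an increasing diffeomorphism $H$ of $\RR$ with $H'(\Lambda_1)=\det D\Lambda/\partial_X\Lambda_1$ along this curve, and put
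\[
\vartheta(\xi,\zeta)=H^{-1}\big(\zeta+H(\xi)-\zeta_0(\xi)\big)-\xi .
\]
At $Y=0$, we have $\vartheta\circ\Lambda=0$ and
\[
\partial_Y(\vartheta\circ\Lambda)=\frac{\partial_Y\Lambda_2-\zeta_0'\,\partial_Y\Lambda_1}{H'}=1 .
\]
Consequently,
\begin{equation}
\vartheta(\Lambda(\xi,\beta\zeta))/\beta=\zeta+O(\beta)\quad\text{in }C^1(\mathcal C).
\label{eq:recover}
\end{equation}

For each fixed $\beta$, the map $w\mapsto(0,\vartheta(w)/\beta)$ is realizable by Lemma~\ref{lem:ops}. Indeed, add $H(\xi)-\zeta_0(\xi)$ to $\zeta$, subtract $H^{-1}(\zeta)$ from $\xi$, erase $\zeta$, and apply $J$ and $\mathrm{diag}(1,1/\beta)$.

Take any $\alpha$ so small that the error in Eq.~(\ref{eq:recover}) is below $\eta/2$. This fixes $\beta$. Then choose the tolerance of the last map, and after it the length of the silent interval, so that their combined error is below $\eta/2$ and the final scale is below $\eta$.
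\end{proof}

\section{Results and Discussion}\label{sec:results}
\subsection{Emulation of an arbitrary reservoir}
We first show that the bubble can run any contracting recursion in one variable while displaying any $N$ functions of that variable and the input.

\begin{theorem}\label{th:scalar}
Let $G,f_1,\dots,f_N:\RR\times[0,1]\to[-1,1]$ be smooth, with $|\partial_mG(m,u)|\le\theta<1$. Let $\mathcal K\subset\mathcal B$ be compact, and let $\varepsilon>0$. There are a smooth drive of the form (\ref{eq:drive}) and sampling times such that, for all input sequences and all initial states in $\mathcal K$:

(a) Eq.~(\ref{eq:pbound}) holds at all times, and Eq.~(\ref{eq:sbound}) holds after the first period;

(b) two solutions with the same inputs approach each other exponentially, uniformly in the inputs;

(c) $|x_{j,n}-f_j(m_n,u_n)|\le\varepsilon$ for all $j$ and $n\ge0$, where $m_{n+1}=G(m_n,u_n)$ and $m_0$ is determined by the initial state.
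\end{theorem}
\begin{proof}
Enlarge $\mathcal K$ so that it contains $\Psi_\downarrow(S)$. Choose a bounded smooth function $\chi$ with $\chi(\Lambda_1(X,0))=X/X_0$ for $|X|\le2X_0$. Define $m(\s)=\chi(w_1(\s))$, so that
\begin{equation}
m(\Psi_\downarrow(X,0))=X/X_0 .
\label{eq:store}
\end{equation}
One period of the drive consists of three stages.

(i) Shrink, erase $\zeta$, add $\chi(\xi)$ to $\zeta$, and erase $\xi$. The signal is now $(0,m(\s))$.

(ii) For $j=1,\dots,N$, add $X_*(f_j(\zeta,u))$ to $\xi$ and apply Lemma~\ref{lem:read}. The time singled out in that lemma is $\tau_j$. The signal returns to $(0,m(\s))$ each time.

(iii) Add $X_0G(\zeta,u)$ to $\xi$, erase $\zeta$, wait until $X=\xi$, and apply $\Psi_\downarrow$.

The period starts and ends at zero pressure, and the pressure is affine in $u$. Let $\Phi_u(\s)$ denote the state $(X,Y)$ just before the last transfer. The chain of operations is finite. For any $\eta>0$, we can therefore choose its tolerances so that
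\begin{gather}
\big\|\Phi_u(\s)-(X_0G(m(\s),u),0)\big\|_{C^1(\mathcal K)}<\eta,\label{eq:period}\\
|x_j-f_j(m(\s),u)|<\eta\quad\text{on }\mathcal K .\label{eq:sample}
\end{gather}
The second estimate uses Eq.~(\ref{eq:gain}).

To choose $\eta$, put $\tilde m=X_0\,m\circ\Psi_\downarrow$ and fix $\theta'\in(\theta,1)$. By Eq.~(\ref{eq:store}), $\partial_X\tilde m=1$ at $Y=0$. Hence $\theta|\partial_X\tilde m|\le\theta'$ on some rectangle $S'=[-2X_0,2X_0]\times[-Y_0,Y_0]\subset S$. Let $C_0=1+\max_S|\partial_Y\tilde m|$. In the norm $|X|+C_0|Y|$, Eq.~(\ref{eq:period}) bounds the derivative of $\Phi_u\circ\Psi_\downarrow$ on $S'$ by $\theta'+O(\eta)$.

For small $\eta$, we thus have $\Phi_u(\mathcal K)\subset S'$, and the maps $\Phi_u\circ\Psi_\downarrow$ are uniform contractions of the convex set $S'$. The state returns to $\Psi_\downarrow(S')\subset\mathcal K$ after every period, which proves (a). Contraction, together with smooth dependence on the state within one period, proves (b).

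Finally, let $\hat m_n=m(\s(nT))$ and $m_0=\hat m_0$. Equations~(\ref{eq:store}) and (\ref{eq:period}) give $\hat m_{n+1}=G(\hat m_n,u_n)+O(\eta)$. Hence $|\hat m_n-m_n|\le O(\eta)/(1-\theta)$ for all $n$. The $f_j$ are Lipschitz on bounded sets, so (c) follows from Eq.~(\ref{eq:sample}) when $\eta$ is small.
\end{proof}

Part (b) is the echo state property. We now use the single variable $m$ to store a long history, which gives our main result.

\begin{theorem}\label{th:main}
Let the input be any stationary process in $[0,1]$. Let $F_1,\dots,F_N$ be measurable functions of its history with values in $[-1,1]$. For every $\varepsilon>0$, there are a drive (\ref{eq:drive}) with properties (a) and (b) and sampling times such that, in the steady state,
\begin{equation}
\|x_j-F_j\|<\varepsilon,\qquad j=1,\dots,N .
\label{eq:emulate}
\end{equation}
The constants $r_S$ and $\Gamma$ in Eq.~(\ref{eq:neurons}) do not depend on $N$, $\varepsilon$, the $F_j$ or the input process. Moreover, for every family $\mathcal F$ of targets with bounded norms,
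\begin{equation}
\inf\mathcal E(x_1,\dots,x_N)=d_N(\mathcal F),
\label{eq:width}
\end{equation}
where the infimum is over such drives and sampling times.
\end{theorem}
\begin{proof}
Continuous functions of finitely many inputs are dense among square-integrable functions of the history, and clipping them to $[-1,1]$ does not increase the error. We may therefore assume that each $F_j$ is a continuous function of $u_n,\dots,u_{n-d}$, with $d\ge1$.

Fix $\eta\in(0,1)$. Divide $[0,1]$ into $n_q$ intervals, so short that each $F_j$ changes by less than $\eta$ when its arguments move within their intervals. Choose division points that have probability zero. Remove small open neighborhoods of them, of total probability below $\eta/d$. This leaves disjoint closed intervals $I_0,\dots,I_{n_q-1}$.

Let $U:[0,1]\to[0,1-1/n_q]$ be smooth and equal to $i/n_q$ on $I_i$. Let $\varsigma$ be smooth, with $\varsigma(m)=m$ on $[0,1]$, $|\varsigma|\le2$ and $|\varsigma'|\le1$. The function
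\[
G(m,u)=U(u)+\frac{\varsigma(m)}{4n_q}
\]
meets the hypotheses of Theorem~\ref{th:scalar}, and its steady state is
\begin{equation}
m_n=\sum_{l\ge1}(4n_q)^{1-l}\,U(u_{n-l})\in[0,1].
\label{eq:digits}
\end{equation}

Call a history \emph{good} if $u_{n-l}\in I_{i_l}$ for $l=1,\dots,d$ and some word $(i_1,\dots,i_d)$. Good histories have probability above $1-\eta$. If the words of two good histories first differ at position $l$, their values of $m_n$ differ by at least
\[
(4n_q)^{1-l}\Big(\frac1{n_q}-\frac1{4n_q}\Big)\ge3\,(4n_q)^{-d}.
\]
Different words thus correspond to separated sets of values of $m_n$.

Pick a point $\bar u_i\in I_i$. For each word, take a smooth $[-1,1]$-valued function of $u$ within $\eta$ of $F_j(u,\bar u_{i_1},\dots,\bar u_{i_d})$. Multiply it by a cutoff in $m$ that equals 1 on the set of that word, choosing the cutoffs with disjoint supports. Let $f_j$ be the sum of these products.

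Apply Theorem~\ref{th:scalar} with tolerance $\eta$, and move the starting time to $-\infty$. Then $|x_j-F_j|\le3\eta$ on good histories, and $|x_j-F_j|\le3$ on all others. Hence $\|x_j-F_j\|^2\le9\eta^2+9\eta$, which proves Eq.~(\ref{eq:emulate}).

In Eq.~(\ref{eq:width}), the inequality $\ge$ holds by definition. For the converse, take at most $N$ functions that nearly attain $d_N(\mathcal F)$. We may assume that they are orthonormal and orthogonal to the constants. Changing each by at most $\eta$ in norm increases $\mathcal E$ by at most $\eta\sqrt N\sup_{\mathcal F}\|F\|$. Each can be approximated by a bounded function, and so, by Eq.~(\ref{eq:emulate}), by a multiple of one neuron of the bubble.
\end{proof}

Theorem~\ref{th:main} can be used in two ways. First, the $F_j$ may be the neurons of a traditional reservoir, or the monomials in recent inputs used in next-generation RC \cite{Gau21}. The drive is then independent of the task, and only the readout is trained. Second, the drive may be adapted to one task, in which case $N=1$ suffices.

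Because $\Gamma$ is fixed, higher accuracy does not require a larger readout gain. Suppose that the radius samples carry independent zero-mean measurement errors of variance $s^2$. The mean-square output error then grows by $s^2\Gamma^{-2}\sum_{j\ge1}W_j^2$, where the $W_j$ are the weights of the emulated reservoir. This amount does not depend on $\varepsilon$.

\subsection{Predictive mode}
The H\'enon map \cite{Hen76} can be written as
\begin{equation}
h_{n+1}=1-ah_n^2+bh_{n-1},\qquad a=1.4,\quad b=0.3 .
\label{eq:henon}
\end{equation}
We consider orbits with $|h_n|\le3/2$ and encode them by $h_n=3u_n-3/2$. In Theorem~\ref{th:scalar}, take $G(m,u)=u$, so that $m_n=u_{n-1}$ for $n\ge1$. For $m\in[0,1]$, let $f_1$ be one third of the right-hand side of Eq.~(\ref{eq:henon}). A single neuron then satisfies
\begin{equation}
|3x_{1,n}-(1-ah_n^2+bh_{n-1})|\le3\varepsilon,\qquad n\ge1,
\label{eq:onestep}
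\end{equation}
for every input sequence.

For this task, a shaped waveform is not essential. If a large readout weight is accepted, one neuron also suffices with the sinusoidal encoding of Ref.~\onlinecite{Abd25}.

\begin{theorem}\label{th:sine}
Let the bubble of Table~\ref{tab} start from rest and be driven by $p=A_n\sin\tau$, where $A_n=\epsilon(2+h_n)$ is held for $n_c$ cycles, so that $T=2\pi n_c$. There is a constant $C$ such that, for every sufficiently large $n_c$, one can choose $\epsilon>0$, $\tau_*\in(0,T)$ and weights $W_0,W_1$ with
\[
|W_0+W_1r(nT+\tau_*)-h_{n+1}|\le C\,(0.57)^{n_c}
\]
for all $n\ge1$ and all orbits with $|h_n|\le3/2$.
\end{theorem}
\begin{proof}
Table~\ref{tab} gives $k_1\approx1.0098$, $k_2=E''(1)/2\approx2.9211$, $\gamma\approx0.09016$ and $\nu\approx0.9991$. For a small constant amplitude $A$, the implicit function theorem gives a $2\pi$-periodic solution $\s_A$ with radius
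\[
1+Ay_1(\tau)+A^2y_2(\tau)+O(A^3).
\]
By Eq.~(\ref{eq:lin}), $y_1=B\cos\phi$, where $\phi=\tau+\text{const}$ and $B\approx5.5$.

We first show that $y_2>0$ at the zeros of $y_1$. Let $\mathcal L$ be the operator on the left of Eq.~(\ref{eq:lin}) at $r_e=1$. The second-order terms of Eq.~(\ref{eq:KM}) give
\begin{multline*}
\mathcal Ly_2=k_2y_1^2-y_1\ddot y_1-\tfrac32\dot y_1^2\\
+\frac{d}{d\tau}\Big\{\Big[\frac R2+\Omega(k_2-k_1)\Big]y_1^2+\frac\Omega2\dot y_1^2-\Omega y_1\sin\tau\Big\}.
\end{multline*}
The first three terms equal $\frac12B^2[k_2-\frac12+(k_2+\frac52)\cos2\phi]$. The derivative is a second harmonic of amplitude below $0.14B^2$. On $e^{2i\tau}$, the operator $\mathcal L$ acts as multiplication by approximately $-3.004+0.362i$. Since the real part is negative, the $\cos2\phi$ term contributes positively where $\cos\phi=0$. At those points,
\[
y_2\ge B^2\Big(\frac{k_2-1/2}{2k_1}-\frac{0.14}{3}\Big)>B^2 .
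\]

Next, let $y_0=B_0e^{-\gamma\tau}\cos(\nu\tau+\phi_0)$, with $B_0>0$, be the solution of $\mathcal Ly_0=0$ that has the same initial data as $y_1$. Advancing $\tau$ by $2\pi$ changes its phase, modulo $2\pi$, by the small nonzero amount $2\pi(\nu-1)$. The zeros of $y_1$ at which the cosine in $y_0$ is at most $-1/2$ therefore occur with bounded gaps. Choose such a zero $\tau_0$ with $1\le T-\tau_0=O(1)$, and set
\begin{equation}
\epsilon=-\frac{a\,y_0(\tau_0)}{b\,y_2(\tau_0)} .
\label{eq:balance}
\end{equation}
Then $\epsilon$ lies between two positive constant multiples of $e^{-\gamma T}$.

Since the rest state is exponentially stable, the driven motion stays within $O(\epsilon)$ of it. The deviation $\mathbf d_n(\tau)=\s(nT+\tau)-\s_{A_n}(\tau)$ therefore obeys $\dot{\mathbf d}_n=[L_0+O(\epsilon)]\mathbf d_n$, where $L_0$ is the Jacobian at rest. As $\epsilon T\to0$, Gronwall's inequality gives
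\[
\mathbf d_n(\tau)=e^{L_0\tau}\mathbf d_n(0)+O(T\epsilon^2e^{-\gamma\tau}),\qquad0\le\tau\le T .
\]
In particular, $\mathbf d_{n-1}(T)=O(\epsilon^2)$. Continuity of the state then yields
\[
\mathbf d_n(0)=(A_{n-1}-A_n)\,(y_1(0),\dot y_1(0))+O(\epsilon^2).
\]
For $|\tau-\tau_0|\le1$, it follows that
\begin{multline*}
r(nT+\tau)=\bar r(\tau)+\epsilon\,[y_1+4\epsilon y_2-y_0]\,h_n\\
+\epsilon^2y_2h_n^2+\epsilon y_0h_{n-1}+O(T\epsilon^3),
\end{multline*}
where $\bar r$ does not depend on the inputs.

The zero $\tau_0$ of $y_1$ is simple, so the square bracket vanishes at some $\tau_*=\tau_0+O(\epsilon)$. There $y_2=y_2(\tau_0)+O(\epsilon)$ and $y_0=y_0(\tau_0)+O(\epsilon^2)$. Equations~(\ref{eq:henon}) and (\ref{eq:balance}) now give
\[
r(nT+\tau_*)=\bar r(\tau_*)-\frac{\epsilon^2y_2(\tau_0)}{a}(h_{n+1}-1)+O(T\epsilon^3).
\]
Solving for $h_{n+1}$ leaves an error $O(Te^{-\gamma T})$. The claim follows because $e^{-2\pi\gamma}<0.568$.
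\end{proof}

Physically, the sample is taken when the linear response to the present input passes through zero. What remains is the quadratic response to that input and the decaying trace of the previous one, which are the two terms of the H\'enon map. The weight $W_1$ grows as $\epsilon^{-2}$, and we have not evaluated $C$.

\subsection{Free-running mode}
Equation~(\ref{eq:onestep}) holds for every input sequence. It therefore remains valid when the prediction, clipped to $[-3/2,3/2]$, is used as the next input. The deviation $e_n$ from the true orbit then satisfies
\[
|e_{n+1}|\le3a|e_n|+b|e_{n-1}|+3\varepsilon .
\]
Starting from two exact inputs, it is at most $4.5^l\varepsilon$ after $l$ autonomous steps. One neuron can thus follow the orbit for any prescribed number of steps and to any prescribed accuracy.

\subsection{Classification task}
Suppose that the input takes finitely many values, as it does for regularly sampled sinusoidal and square pulses, and that the binary label is determined by the last $d+1$ samples. In the proof of Theorem~\ref{th:main}, we can place each input value in its own interval $I_i$. Every history is then good, and one neuron reproduces the label within $3\eta$ at every step of the steady state. For $\eta<1/6$, a threshold at $1/2$ makes no classification errors.

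\subsection{Role of chaos and limitations}
Our construction stretches and folds the phase plane within each period, as chaotic motion does. From one period to the next, however, the dynamics is contracting, and no reset is needed.

By contrast, the chaotic protocol described in Ref.~\onlinecite{Abd25} returns the bubble to the same state before each input. Under such a reset, all samples depend on $u_n$ alone. Their mean-square error is then at least $\mathbb E\,\mathrm{Var}(F\,|\,u_n)$, however many are taken. For the H\'enon task, this bound equals $b^2\,\mathbb E\,\mathrm{Var}(h_{n-1}\,|\,h_n)$. For recalling the previous value of an independent sequence, it is the whole variance of the target. Theorem~\ref{th:main} has no such floor.

The mean-square norm in Theorem~\ref{th:main} cannot be replaced by the uniform norm. The reason is a standard topological one \cite{DeV89}. Fix any drive of the form (\ref{eq:drive}), and vary only $(u_{n-1},u_{n-2},u_{n-3})$ over the boundary of the unit cube. The state $\s(nT)\in\RR^2$ depends continuously on this triple. By the Borsuk--Ulam theorem, two antipodal triples give the same state, and hence the same samples in period $n$. They differ by 1 in some coordinate, so any readout that recalls all three inputs errs by at least $1/2$ on one of them.

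Finally, Theorems~\ref{th:scalar} and \ref{th:main} are existence results for Eq.~(\ref{eq:KM}). The waveform depends on the required accuracy, and we give no bound on its period. The intermediate signals are very weak and are processed near an unstable equilibrium. The fixed gain therefore protects against measurement noise only, and not against pressure noise, thermal fluctuations or errors in the parameters. Gas diffusion and heat transfer, which matter under prolonged tension, lie outside the model.

\section{Conclusions}
We have proved that a single Keller--Miksis bubble is a universal reservoir computer in the mean-square sense. With $N$ radius samples per input, it approaches the smallest error available to any reservoir with $N$ neurons and a linear readout. It does so with the echo state property, with a fixed readout gain, and without a delay loop. For the bubble of Ref.~\onlinecite{Abd25}, the required peak pressure is about 175\,kPa, less than half of that at the onset of chaos. One neuron suffices for the H\'enon benchmark, even with a sinusoidal drive.

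The main open problem is quantitative: to find the shortest waveform that achieves a given accuracy at a given level of pressure noise. It would also be of interest to treat other oscillators. The construction used only a stable focus, a nonresonant saddle, local controllability along a curve of equilibria joining them, and one nondegenerate fold.

\end{document}
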